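\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\NI{\noindent}
\def\supp{\mathop{\rm supp}\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}}{\nolinebreak\hfill$\Box$\medskip}

\title{Topological Entropy and the Braiding of Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\NI{\bf Abstract:}
We compare the entropy of a diffeomorphism of the disk with the growth
of the braid traced by finitely many of its orbits. The growth rate is at
most the entropy for every $C^1$ diffeomorphism and every choice of
orbits; this fails for bi-Lipschitz maps. Conversely, in class
$C^{1+\alpha}$, orbits which stay dense enough in a compact invariant set
recover the entropy of that set up to a small error. For a smooth area
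preserving map, it follows that the braids of $n$ random orbits of length
$N$ give exactly the entropy in the limit, provided $\log n=o(N)$ and
$\log N=o(n)$.

\section{Introduction}

A loop caught between some orbits of a surface map has to follow them,
and the lengthening they force on it reveals part of the complexity of
the map. For periodic orbits, Bowen \cite{Bowen} showed that the rate of
this lengthening is at most the topological entropy $h(\phi)$. Gambaudo
and P\'ecou \cite{GP} defined the rate for non periodic orbits of a $C^1$
diffeomorphism $\phi$ of the disk, by means of a cocycle with values in
the braid group. Their main theorem bounds it by $h(\phi)$ when $\phi$ is
$C^\infty$, for almost every $n$-tuple with respect to a product of
invariant measures. The proof rests on Yomdin's inequality, which is
false in finite regularity.

In the other direction, Alves and Meiwes \cite{AM}, building on
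\cite{FH,KM}, constructed periodic orbits whose braids carry almost all
the entropy (see \cite{Meiwes} for flows). Numerical experiments suggest
that a large number of orbits taken at random do just as well
\cite{Thiffeault,BT}, and Budi\v si\'c and Thiffeault \cite{BT} point out
the absence of a theorem to this effect.

\bigskip

In section 2 we introduce a number $\theta(P,\phi^N)$ which measures the
braid traced by an $n$-tuple $P$ during $N$ iterations. Section 3 is
devoted to upper bounds. We prove (Theorem~\ref{upper}) that
$$\limsup_{N\to\infty}\frac1N\,\sup_P\,\theta(P,\phi^N)\;\le\;h(\phi)$$
for every $C^1$ diffeomorphism. Thus the theorem of Gambaudo and P\'ecou
holds in the whole class where they define their invariants, and it needs
neither a measure nor recurrence.

\NI Section 4 contains the converse (Theorem~\ref{lower}). If $\phi$ is
$C^{1+\alpha}$ and $K$ is a compact invariant set, then {\it any} family
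of orbits which stays dense enough in $K$ braids at a rate at least
$h(\phi|K)-\epsilon$. The orbits need not be periodic, and they may
replace one another freely in the course of time.

\NI In section 5 we combine the two bounds. For a $C^\infty$
diffeomorphism and independent points drawn from a non atomic invariant
measure of full support, $\theta(P,\phi^N)/N$ converges almost surely to
$h(\phi)$ when $n$ and $N$ tend to infinity with $\log n=o(N)$ and
$\log N=o(n)$ (Theorem~\ref{random}). When $N$ goes to infinity first, we
obtain the same limit for a dense set of measures (Theorem~\ref{fixed}).
We do not prove it, in that order of limits, for every measure of full
support.

\section{Braids and Loops}

\subsection{The size of the braid cocycle}

All our maps are homeomorphisms of the closed unit disk $\D$ which are
the identity near the boundary. We extend them to $\R^2$ by the identity.
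A {\it configuration} is an $n$-tuple $P=(p_1,\dots,p_n)$ of distinct
points of $\D$. We set $S_P=\R^2\setminus P$ and base all loops at
$b=(2,2)$.

The {\it slit} of $p_i$ is the open horizontal ray going left from $p_i$.
If two points of $P$ have the same ordinate, we first tilt the axes by a
sufficiently small positive angle, so that the slits are always disjoint.
Let $\gamma_i$ be the loop which goes down from $b$ to the level of
$p_i$, goes left until it is close to $p_i$, turns around $p_i$ along a
small triangle and comes back the same way. It consists of $7$ segments
and has length less than $13$. The $\gamma_i$ form the basis of the free
group $\pi_1(S_P)$ dual to the slits. We denote by $L_P$ the word length
in this basis and put
$$\theta(P,\phi)\;=\;\log\,\max_i\,L_{\phi P}(\phi\gamma_i)\;\ge\;0 .$$
For every loop $\gamma$ in $S_P$ we have
\begin{equation}\label{lip}
L_{\phi P}(\phi\gamma)\;\le\;e^{\theta(P,\phi)}L_P(\gamma),
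\end{equation}
and therefore
$\theta(P,\psi\circ\phi)\le\theta(P,\phi)+\theta(\phi P,\psi)$.

\medskip

Let us compare $\theta$ with the quantity used in \cite{GP}. There, one
fixes points $q_1,\dots,q_n$ on the horizontal diameter, with the
standard basis of the fundamental group, dual to the downward vertical
rays. This basis is carried to $S_P$ by moving each $q_i$ linearly to
$p_i$, provided no collision occurs. In the bases so obtained for $P$ and
$\phi P$, the map $\phi$ acts as a pure braid $\beta(P;\phi)$, and
$\theta_2(\beta(P;\phi))$ is the logarithm of the largest length of the
image of a generator.

\begin{lem}\label{compare}
Wherever $\beta(P;\phi)$ is defined,
$|\theta_2(\beta(P;\phi))-\theta(P,\phi)|\le 2\log(2n)$.
\end{lem}

\begin{pf}
It is enough to show that the two bases of $\pi_1(S_P)$ express each
other by words of length at most $2n$. The carried basis varies
continuously with $P$, so after a small rotation we may assume that the
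points $p_i=(x_i,y_i)$ have distinct ordinates. The points
$((1-s)q_i+sx_i,\,ty_i)$ are distinct for $0\le s\le t\le1$. Hence the
linear motion is homotopic to a vertical motion to $P'=((q_i,y_i))_i$
followed by a horizontal one. The first keeps the vertical rays disjoint,
and the second keeps the slits disjoint. We are thus comparing, in
$S_{P'}$, the bases dual to the vertical rays and to the slits. A
generator of either one goes straight to a puncture, turns around it and
returns, so it crosses the rays of the other family at most $2n-1$ times.
\end{pf}

\subsection{Cells and monotone paths}

The horizontal lines through the points of $P$ divide $S_P$ into $n+1$
open bands and $2n$ open half-lines. We call {\it cell} a lift of one of
these convex sets to the universal cover $\tilde S_P$. Two points of a
cell are joined by the lift of a straight segment. A cell is adjacent to
at most four others, and the lift of a segment changes cell at most $2n$
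times.

The lifted slits are cells. Each of them separates $\tilde S_P$, and
their dual graph is the Cayley tree of $\pi_1(S_P)$. So $L_P(\gamma)$ is
the number of lifted slits which separate the ends of a lift
$\tilde\gamma$. In particular:
\begin{itemize}
\item $L_P(\gamma)$ is at most the number of cells met by $\tilde\gamma$;
\item $L_P(\gamma)\le sn$ if $\gamma$ is a polygon with $s$ sides.
\end{itemize}

\NI A path is {\it monotone} if some linear form is strictly monotone
along it.

\begin{lem}\label{monotone}
A monotone path in $S_P$ is homotopic, with fixed ends, to a polygonal
path with at most $n+1$ sides. The lifts of monotone paths which start in
a given cell end in at most $M_n=5^{2n(n+1)}$ different cells.
\end{lem}

\begin{pf}
Cut the path where it crosses the level lines of the linear form which
pass through $P$. Apart from its ends, each piece lies in an open band
free of punctures, so it is homotopic to its chord. The lift of the
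resulting polygonal path changes cell at most $2n(n+1)$ times.
\end{pf}

\section{The Entropy as an Upper Bound}

\subsection{The $C^1$ case}

As in the arguments of Manning \cite{Manning} and Bowen \cite{Bowen}, we
count lifts of orbit segments. The difficulty is that the punctures may
come arbitrarily close to each other. Lemma~\ref{monotone} removes it,
because the constant $M_n$ depends neither on their position nor on the
iterate which produced the monotone path.

\begin{thm}\label{upper}
Let $\phi$ be a $C^1$ diffeomorphism and $n\ge1$. Then $\theta(P,\phi)$
is bounded on the set of $n$-point configurations, and
$$\limsup_{N\to\infty}\frac1N\,\sup_P\,\theta(P,\phi^N)\;\le\;h(\phi).$$
\end{thm}

\begin{pf}
Fix $T\ge1$. By uniform continuity of the derivatives, there is
$\delta>0$ such that $\langle D\phi^j(z)v,D\phi^j(z')v\rangle>0$ whenever
$1\le j\le T$, $|z-z'|\le\delta$ and $v\neq0$. So these iterates map
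every segment of length at most $\delta$ onto a monotone path.

The disk of radius $3$ contains all the loops $\gamma_i$. Partition it
into the smallest possible number $r(N)$ of sets $E$ such that
$\phi^kE$ has diameter at most $\delta$ for $0\le k\le N$. By definition
of the entropy, $\limsup\frac1N\log r(N)\le h(\phi)$.

Let $P$ be any configuration. Choose times $0=t_0<\dots<t_q=N$ with gaps
at most $T$ and $q=\lceil N/T\rceil$, and lift the maps
$\phi^{t_{k+1}-t_k}$ to the universal covers of the surfaces
$S_{\phi^{t_k}P}$. To a point $\tilde z$ of a lift $\tilde\gamma_i$ we
attach the code $(E,c_0,\dots,c_q)$, where $E$ contains the projection of
$\tilde z$ and $c_k$ is the cell containing the image of $\tilde z$ at
time $t_k$.

There are at most $r(N)$ values of $E$ and $15n$ values of $c_0$. Suppose
that the codes of two points agree up to $c_k$. Their images at time
$t_k$ are joined, inside $c_k$, by the lift of a segment of length at
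most $\delta$. Their images at time $t_{k+1}$ are therefore joined by the
lift of a monotone path. By Lemma~\ref{monotone}, at most $M_n$ values of
$c_{k+1}$ can follow a given $(E,c_0,\dots,c_k)$.

The lift of $\phi^N\gamma_i$ thus meets at most $15n\,r(N)M_n^q$ cells,
and
$$\theta(P,\phi^N)\;\le\;\log(15n)+\log r(N)+\lceil N/T\rceil\log M_n .$$
The right-hand side does not depend on $P$. The case $N=1$ gives the
first assertion. For the second, divide by $N$, let $N$ go to infinity,
and then let $T$ go to infinity.
\end{pf}

The function $\theta(\cdot,\phi)$ is Borel, so the subadditive ergodic
theorem gives the following statement.

\begin{cor}\label{ae}
Let $\phi$ be a $C^1$ diffeomorphism. For any $\phi$-invariant
probability measure on the $n$-point configurations, the limit
$\Theta(P)=\lim_N\theta(P,\phi^N)/N$ exists almost everywhere, and
$\Theta(P)\le h(\phi)$.
\end{cor}

\NI By Lemma~\ref{compare}, $\Theta(P)$ is the invariant
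$\Theta^{(2)}(P;\phi)$ of \cite{GP}. Theorem 4 of that paper is the case
of a $C^\infty$ map and a product measure.

\subsection{The Lipschitz case}

Theorem~\ref{upper} does not extend to Lipschitz regularity.

\begin{prop}
There exist a bi-Lipschitz homeomorphism $\phi$ with $h(\phi)=0$ and a
three-point configuration $P$ such that
$\liminf_N\theta(P,\phi^N)/N>0$.
\end{prop}

\begin{pf}
Let $g$ be a smooth diffeomorphism which preserves each radius, with
$|g(z)|\le|z|$ everywhere and $g(z)=z/2$ for $|z|\le1/2$. Let $U$ be a
closed round disk in $\{1/4<|z|<1/2\}$. Let $\psi$ be a diffeomorphism
supported in the interior of $U$, which fixes a three-point set
$P\subset U$ and induces a pseudo-Anosov class on $U\setminus P$. Put
$\Psi(z)=2^{-k}\psi(2^kz)$ on $2^{-k}U$ for $k\ge0$, and $\Psi(z)=z$
elsewhere.

The map $\phi=g\circ\Psi$ is bi-Lipschitz. All its forward orbits
converge to fixed points, so $h(\phi)=0$. On $U$ we have
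$\phi^N=2^{-N}\psi^N$. Some closed curve of $U\setminus P$ has images
under $\psi^N$ whose cyclically reduced length grows exponentially. Since
homotheties preserve the slits, the same is true of its images under
$\phi^N$. We conclude with (\ref{lip}).
\end{pf}

\subsection{The smooth case}

In section 5 we shall let $n$ grow with $N$. This requires a better
dependence on $n$, which we get for $C^\infty$ maps from Yomdin's theorem
\cite{Yomdin,Gromov} in its uniform version: if $F$ is a $C^\infty$
diffeomorphism of a compact manifold and $\mathcal S$ is a
$C^\infty$-bounded family of curves, then
$$\limsup_N\frac1N\log\,\sup_{\sigma\in\mathcal S}\,
{\rm length}(F^N\sigma)\;\le\;h(F).$$
We apply it to the action on directions, as is done for instance in
\cite{BCS}.

\begin{prop}\label{smooth}
Let $\phi$ be $C^\infty$ and $\epsilon>0$. There is a constant $C$ such
that, for all $n$, $N$ and $P$,
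$$\theta(P,\phi^N)\;\le\;(h(\phi)+\epsilon)N+2\log n+C .$$
\end{prop}

\begin{pf}
View $\phi$ as a diffeomorphism of a large flat torus, and let $F$ be the
induced map on the unit tangent bundle. The fibers are circles on which
$F$ acts by homeomorphisms, so they carry no entropy, and $h(F)=h(\phi)$
by \cite[Theorem 17]{Bowen71}. The segments of length at most $4$, with
their tangent directions, form a bounded family of curves.

Hence the total variation of the tangent direction along the image by
$\phi^N$ of such a segment is at most $C'e^{(h(\phi)+\epsilon)N}$. We can
therefore cut $\phi^N\gamma_i$ into at most
$7(1+C'e^{(h(\phi)+\epsilon)N})$ arcs along which this direction varies
by at most one radian. These arcs are monotone. By Lemma~\ref{monotone},
each contributes at most $n(n+1)$ to the word length.
\end{pf}

\section{The Entropy as a Lower Bound}

\subsection{Horseshoes with gates}

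A {\it rectangle} $R$ is a smoothly embedded copy of $[-1,1]^2$ which
does not contain $b$. A {\it vertical curve} in $R$ is the graph, over
the second coordinate, of a $\frac12$-Lipschitz map from $[-1,1]$ to
itself. A {\it vertical strip} is the closed region between two disjoint
vertical curves, called its {\it sides}. Horizontal curves and strips are
defined in the same way. A vertical curve and a horizontal curve meet in
exactly one point.

Let $Z$ be a vertical strip and $B$ a horizontal strip, whose sides do
not meet the parallel sides of $R$. We write $Z^\circ$ and $B^\circ$ for
these strips without their sides, and $Z^-$, $Z^+$ for the left and right
components of $R\setminus Z^\circ$. A {\it horseshoe with gates} for a
map $g$ consists of such $R$, $Z$, $B$, together with disjoint vertical
strips $V_1,\dots,V_m\subset Z^\circ$ such that, for each $j$:
\begin{enumerate}
\item[(a)] $g(V_j)\subset B^\circ$;
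\item[(b)] $V_j^-=V_j\cap g^{-1}(Z^-)$ and $V_j^+=V_j\cap g^{-1}(Z^+)$
are vertical strips.
\end{enumerate}
The set ${\rm int}(V_j^\pm)\setminus B$ has two components, one above $B$
and one below. These $4m$ open sets are the {\it gates}.

\medskip

Suppose that a configuration $Q$ meets every gate. In each $V_j^\pm$
choose a vertical curve which avoids $Q$ and the sides of $V_j^\pm$. Keep
its part lying in $B$, and prolong this part inside each of the two gates
until it reaches a point of $Q$. We obtain $2m$ disjoint simple arcs in
$S_Q$, with ends at punctures, which we call {\it walls}. A wall meets
$B^\circ$ in a single arc. Its lifts are properly embedded lines, each of
which separates $\tilde S_Q$ into two components.

A {\it passage} is a pair formed by a lift of the wall of $V_j^-$ and a
lift of the wall of $V_j^+$, for the same $j$, which can be joined by a
path projecting into $V_j$. A path {\it crosses} the passage if it joins
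these two lines.

\begin{lem}\label{passage}
Let $\tilde\kappa$ be a lift of a path $\kappa$ in $B^\circ\setminus Q$
from $Z^-$ to $Z^+$. Let $Y^-$ and $Y^+$ be connected subsets of
$\tilde S_Q$ which contain its initial and final points respectively, and
which meet no lifted wall. Then every path between $Y^-$ and $Y^+$
contains $m$ non overlapping subpaths, each of which crosses a passage.
\end{lem}

\begin{pf}
Consider the paths in $B^\circ\setminus Q$ which are homotopic to
$\kappa$ in $S_Q$, with fixed ends, and which meet the walls in finitely
many transverse crossings. Replace $\kappa$ by one with the fewest
crossings. Then $\tilde\kappa$ meets each lifted wall at most once.
Indeed, a portion between two points of the same lifted wall could be
replaced by the arc of that wall joining them. This arc projects into
$B^\circ$, and pushing it slightly off the wall would lower the number of
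crossings.

Let $\ell_1,\dots,\ell_k$ be the lifted walls met by $\tilde\kappa$, in
order. Each $\ell_i$ separates $Y^-,\ell_1,\dots,\ell_{i-1}$ from
$\ell_{i+1},\dots,\ell_k,Y^+$. So any path from $Y^-$ to $Y^+$ reaches
all these lines, and reaches them for the first time in this order.

The walls cut $B^\circ$ into $2m+1$ pieces arranged in a row, and
$\kappa$ goes from the first piece to the last. For each $j$, it must
therefore traverse from left to right the piece between the two walls of
$V_j$. This piece lies in $V_j$, so the traversal gives a passage
$(\ell_i,\ell_{i+1})$. Different values of $j$ give disjoint pairs.
\end{pf}

\begin{prop}\label{pin}
Let $g$ have a horseshoe with gates made of $m$ strips. There is a
constant $C$ with the following property. If $P$ is an $n$-point
configuration and $g^kP$ meets every gate for $0\le k\le q$, then there
is a loop $\gamma$ with $L_P(\gamma)\le Cn$ such that every loop
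homotopic to $g^q\gamma$ in $S_{g^qP}$ has Euclidean length at least
$m^q/C$.
\end{prop}

\begin{pf}
Fix a polygonal loop which goes from $b$ to the interior of $Z^-\cap B$
without meeting $Z$, then runs in the interior of $B$ to the interior of
$Z^+\cap B$, and returns to $b$ without meeting $Z$. Moving its vertices
slightly, we get a loop $\gamma$ of the same kind which avoids $P$, and
$L_P(\gamma)\le Cn$.

Choose walls for each configuration $g^kP$, and lift $g$ to
homeomorphisms $\tilde g$ between the successive universal covers. Let
$\eta$ be a lift of any loop homotopic to $\gamma$ in $S_P$. Apply
Lemma~\ref{passage}, taking for $Y^\pm$ the lifts of the first and last
parts of $\gamma$. We see that $\eta$ contains $m$ non overlapping
subpaths which cross passages.

Now let $(\ell^-,\ell^+)$ be a passage at a time $k<q$, whose lines are
joined by a path projecting into $V_j$. By (a), the image of this path
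projects into $B^\circ$. By (b), the sets $Y^\pm=\tilde g\ell^\pm$
project into $Z^\pm$, so they meet no lifted wall of time $k+1$. By
Lemma~\ref{passage}, the image of a path which crosses $(\ell^-,\ell^+)$
contains $m$ non overlapping subpaths which cross passages of time $k+1$.

By induction, $\tilde g^q\eta$ contains $m^{q+1}$ such subpaths. The
projection of each has length at least
$\min_j{\rm dist}(V_j^-,V_j^+)>0$. Finally, every loop homotopic to
$g^q\gamma$ is the image of a loop homotopic to $\gamma$.
\end{pf}

\subsection{Gates on the support of a measure}

In the rest of the paper $\phi$ is a $C^{1+\alpha}$ diffeomorphism, with
$\alpha>0$. Let $\nu$ be an ergodic measure of entropy $h_\nu>0$; it is
hyperbolic by Ruelle's inequality. We use Pesin's local manifolds and the
rectangles from Katok's construction of horseshoes, in the following
form.

\begin{thm}[\cite{Katok}, {\cite[\S\S S.4--S.5]{KM}}]\label{katok}
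For every $r>0$ there are a rectangle $R$ and a compact set
$X\subset[-\frac14,\frac14]^2\cap\supp\nu$ in $R$, with $\nu(X)>0$, such
that:
\begin{enumerate}
\item Through each $x\in X$ pass a vertical curve $W^s(x)$ and a
horizontal curve $W^u(x)$. They are arcs of the stable and unstable
manifolds of $x$ and depend continuously on $x$. The diameters of
$\phi^TW^s(x)$ and $\phi^{-T}W^u(x)$ tend to $0$ as $T\to\infty$,
uniformly in $x$.
\item For $T$ large and $x\in X\cap\phi^{-T}X$, the component $V$ of
$R\cap\phi^{-T}R$ containing $x$ is a vertical strip and $\phi^TV$ is a
horizontal strip. Their widths tend to $0$ as $T\to\infty$, uniformly in
$x$. The sets $\phi^kV$, $0\le k\le T$, have diameter less than $r$. For
every vertical strip $V'$, the set $V\cap\phi^{-T}V'$ is a vertical
strip.
\end{enumerate}
\end{thm}

\NI We also need two classical facts about entropy.
\begin{itemize}
\item There is a measurable partition $\xi$, subordinate to the stable
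manifolds, such that $\phi^T\xi$ increases to the partition into points.
Since $h_\nu>0$, its conditional measures $\nu_x$ have no atoms
(\cite{LS,LY}; see \cite{Brown} for the class $C^{1+\alpha}$).
\item Let $D_T(x,r)$ be the set of points whose orbit stays within $r$ of
that of $x$ up to time $T$. For almost every $x$, the quantity
$\liminf_T-\frac1T\log\nu(D_T(x,r))$ increases to $h_\nu$ as $r$
decreases to $0$ \cite{BK}. For fixed $r$ it does not increase along
orbits, so it is constant almost everywhere.
\end{itemize}

Katok's horseshoes lie near $\supp\nu$, but in general not inside it. The
point of the next lemma is that every gate can nevertheless be made to
meet $\supp\nu$.

\begin{lem}\label{gates}
For every $\epsilon>0$, some iterate $\phi^T$ has a horseshoe with gates
made of $m\ge e^{(h_\nu-\epsilon)T}$ strips, all of whose gates meet
$\supp\nu$.
\end{lem}

\begin{pf}
Choose $r$ so that the above lower limit exceeds $h_\nu-\epsilon/2$
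almost everywhere, and apply Theorem~\ref{katok}. For $x\in X$ and
$\eta<1/8$, let $Z(x,\eta)$ be the vertical strip whose sides are the
horizontal translates of $W^s(x)$ by $\pm\eta$. Define the horizontal
strip $B(x,\eta)$ from $W^u(x)$ in the same way.

For a non atomic measure on a line, almost every point has positive mass
arbitrarily close to it on both sides. Applying this to the restriction
of $\nu_x$ to $X$, we see that, for almost every $x\in X$, the measure
$\nu_x$ charges $X\cap W^s(x)$ on both sides of $x$. The same argument
for $\phi^{-1}$ shows that $X\cap W^u(x)$ has points on both sides of
$x$. Hence there are $0<\eta<1/24$, $c>0$, $T_0$ and a set $A\subset X$
of positive measure such that, for all $x\in A$:
\begin{enumerate}
\item[(i)] $X\cap W^u(x)$ has points to the left and to the right of
$Z(x,3\eta)$;
\item[(ii)] the parts of $X\cap W^s(x)$ above and below $B(x,3\eta)$ both
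have $\nu_x$-measure at least $c$;
\item[(iii)] $\nu(D_T(x,r))\le e^{-(h_\nu-\epsilon/2)T}$ for $T\ge T_0$.
\end{enumerate}
Shrinking $A$, we may assume that for some $z\in A$ and all $x\in A$, the
graphs $W^s(x)$ and $W^u(x)$ are uniformly within $\eta/2$ of $W^s(z)$
and $W^u(z)$. We set $Z=Z(z,\eta)$ and $B=B(z,\eta)$.

\medskip

\NI{\it Choice of the strips.} Let
$$G_T=\{x\in A\cap\phi^{-T}A\;:\;\nu_x(\phi^{-T}A)>1-c\}.$$
By invariance of $\nu$, the number $\nu_x(\phi^{-T}A)$ is the value at
$\phi^Tx$ of the conditional expectation ${\mathbb E}(1_A\,|\,\phi^T\xi)$.
By the martingale theorem, this expectation converges to $1_A$ in $L^1$.
So the measure of $(A\cap\phi^{-T}A)\setminus G_T$ tends to $0$. By
ergodicity, $\nu(A\cap\phi^{-T}A)$ tends to $\nu(A)^2$ in the sense of
Ces\`aro. Thus $\nu(G_T)\ge\nu(A)^2/2$ for arbitrarily large $T$. We fix
such a $T$, large enough for what follows.

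Each component of $R\cap\phi^{-T}R$ which meets $G_T$ lies in a set
$D_T(x,r)$ with $x\in A$. By (iii), there are at least
$\frac12\nu(A)^2e^{(h_\nu-\epsilon/2)T}$ such components. We can
therefore choose $m\ge e^{(h_\nu-\epsilon)T}$ of them.

Let $V$ be one of these, and let $x\in V\cap G_T$. The curve $W^s(x)$ is
connected and its image by $\phi^T$ lies in $R$, so $W^s(x)\subset V$.
Likewise $W^u(\phi^Tx)\subset\phi^TV$. Both strips are thin, and both $x$
and $\phi^Tx$ belong to $A$. Hence $V\subset Z^\circ$ and
$\phi^TV\subset B^\circ$. Condition (b) is part of Theorem~\ref{katok},
so we have a horseshoe with gates for $\phi^T$.

\medskip

\NI{\it The gates meet the support.} By (ii) and the definition of $G_T$,
there is a point $x'\in X\cap W^s(x)\subset V$, above $B(x,3\eta)$, such
that $\phi^Tx'\in A$. By (i), the curve $W^u(\phi^Tx')$ contains points
$y^\pm\in X$ in the interior of $Z^\pm$.

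The arc $\phi^{-T}W^u(\phi^Tx')$ is very short and passes through $x'$.
It therefore lies in the interior of $R$ and above $B$. It is connected
and its image lies in $R$, so it is contained in $V$. It follows that the
points $\phi^{-T}y^\pm$, which belong to $\supp\nu$, lie in the two upper
gates of $V$. Taking $x'$ below $B(x,3\eta)$, we treat the two lower
gates in the same way.
\end{pf}

\begin{thm}\label{lower}
Let $\phi$ be a $C^{1+\alpha}$ diffeomorphism, $K\subset\D$ a nonempty
compact invariant set and $\epsilon>0$. There exist open sets
$U_1,\dots,U_s$, each meeting $K$, and a constant $C$ with the following
property. For all $n$, all $N$ and every $n$-point configuration $P$, if
$\phi^kP$ meets every $U_i$ for $0\le k\le N$, then
$$\theta(P,\phi^N)\;\ge\;(h(\phi|K)-\epsilon)N-\log n-C .$$
\end{thm}

\begin{pf}
We may assume $h(\phi|K)>\epsilon$. The variational principle gives an
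ergodic measure $\nu$ on $K$ with $h_\nu>h(\phi|K)-\epsilon/2$. Apply
Lemma~\ref{gates} with $\epsilon/2$, and let the $U_i$ be the gates.

Put $q=\lfloor N/T\rfloor$, and let $\gamma$ be the loop given by
Proposition~\ref{pin} for $g=\phi^T$. By (\ref{lip}), $\phi^N\gamma$ is
homotopic to a loop of Euclidean length at most
$13\,Cn\,e^{\theta(P,\phi^N)}$. Pulling this loop back by $\phi^{N-qT}$
multiplies its length by a bounded factor and gives a loop homotopic to
$g^q\gamma$. Hence $m^q\le C'n\,e^{\theta(P,\phi^N)}$. Since
$q\log m\ge(h(\phi|K)-\epsilon)(N-T)$, the theorem follows.
\end{pf}

We say that $P$ is {\it $\delta$-dense in $K$} if every point of $K$ lies
within $\delta$ of $P$. For $\delta$ small, such a configuration meets
every $U_i$. Together with Theorem~\ref{upper}, this gives:

\begin{cor}\label{dense}
For every $\epsilon>0$ there is $\delta>0$ such that, if $\phi^kP$ is
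$\delta$-dense in $K$ for all $k\ge0$, then
$$h(\phi|K)-\epsilon\;\le\;\liminf_N\frac{\theta(P,\phi^N)}N\;\le\;
\limsup_N\frac{\theta(P,\phi^N)}N\;\le\;h(\phi).$$
\end{cor}

\NI{\bf Remark:} Take for $K$ a horseshoe of entropy close to $h(\phi)$,
and for $P$ a periodic orbit. We recover, for the disk, the approximation
theorem of Alves and Meiwes \cite{AM}, with the additional information
that every sufficiently dense periodic orbit of $K$ will do.

\section{A Discussion of the Equality Case}

Let $\mu$ be a non atomic $\phi$-invariant probability measure on $\D$.
Let $p_1,p_2,\dots$ be independent points with law $\mu$, and
$P_n=(p_1,\dots,p_n)$. There are two natural ways of letting $n$ and $N$
go to infinity.

\subsection{Many orbits over a long time}

The ratio $\theta(P_n,\phi^N)/N$ is a version of the finite-time braiding
exponent of \cite{BT}. We call a sequence of pairs $(n,N)$ {\it balanced}
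if $n$ and $N$ tend to infinity with $\log n=o(N)$ and $\log N=o(n)$.
This covers $n=N$, and also $n$ as small as $(\log N)^2$.

\begin{thm}\label{random}
Let $\phi$ be a $C^{1+\alpha}$ diffeomorphism. Almost surely, along every
balanced sequence,
$$\liminf\frac{\theta(P_n,\phi^N)}N\;\ge\;h(\phi|\supp\mu)\;\ge\;h_\mu .$$
If moreover $\phi$ is $C^\infty$ and $h(\phi|\supp\mu)=h(\phi)$, then
almost surely, along every balanced sequence,
$$\lim\frac{\theta(P_n,\phi^N)}N\;=\;h(\phi).$$
\end{thm}

\begin{pf}
Fix $\epsilon>0$ and apply Theorem~\ref{lower} to $K=\supp\mu$. The
number $a=\min_i\mu(U_i)$ is positive. Since $\mu$ is invariant, the
probability that $\phi^kP_n$ misses some $U_i$ at some time
$k\le e^{an/2}$ is at most $s(1+e^{an/2})e^{-an}$. This is summable in
$n$. By the Borel--Cantelli lemma, almost surely,
$$\theta(P_n,\phi^N)\;\ge\;(h(\phi|K)-\epsilon)N-\log n-C$$
for all large $n$ and all $N\le e^{an/2}$. Letting $\epsilon$ tend to $0$
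along a sequence, we get the first assertion. The second then follows
from Proposition~\ref{smooth}.
\end{pf}

\NI No ergodicity or mixing is assumed. The equality holds for the area
measure of every smooth area preserving map, even one with zero metric
entropy. It also holds for every non atomic measure of maximal entropy of
a smooth map.

\subsection{A fixed number of orbits}

We now let $N$ go to infinity first, and put
$\Theta_n(\mu)=\int\Theta(P)\,d\mu^n(P)$. Following \cite{GP}, we denote
by $\Theta^{(2)}_n(\phi)$ the supremum of the integrals of $\Theta$ over
all products of $n$ invariant probability measures for which the $n$
points are almost surely distinct.

\begin{thm}\label{fixed}
Let $\phi$ be a $C^{1+\alpha}$ diffeomorphism.
\begin{enumerate}
\item Let $K$ be a nonempty compact invariant set. Assume that every open
set meeting $K$ contains a set $E$ with $\mu(E)>0$ and $\phi^qE=E$ for
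some $q\ge1$. Then
$$h(\phi|K)\;\le\;\liminf_n\Theta_n(\mu)\;\le\;
\limsup_n\Theta_n(\mu)\;\le\;h(\phi).$$
\item Among non atomic invariant probability measures, those for which
$\Theta_n(\mu)$ converges to $h(\phi)$ are dense in total variation. In
particular,
$$\lim_{n\to\infty}\Theta^{(2)}_n(\phi)\;=\;h(\phi).$$
\end{enumerate}
\end{thm}

\begin{pf}
The upper bounds come from Corollary~\ref{ae}. For the first lower bound,
choose a set $E_i$, of period $q_i$, in each open set $U_i$ of
Theorem~\ref{lower}. With probability tending to $1$ as $n\to\infty$, the
configuration $P_n$ meets all the sets $\phi^{-j}E_i$, $0\le j<q_i$. Then
$\phi^kP_n$ meets every $U_i$ for all $k$, and
$\Theta(P_n)\ge h(\phi|K)-\epsilon$. Since $\Theta\ge0$, the first
assertion follows.

For the second, we may assume $h(\phi)>0$. By \cite{Katok,KM}, there are
compact invariant sets $\Lambda_l$, whose entropies are positive and tend
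to $h(\phi)$, on which $\phi$ is conjugate to a transitive subshift of
finite type. Let $K$ be the closure of their union.

Given a cylinder of $\Lambda_l$, choose two distinct closed paths in the
graph of the subshift, of the same length $q$, which both begin with the
word defining the cylinder. Their concatenations give a Cantor set $E$ in
the cylinder, with $\phi^qE=E$, which carries a non atomic
$\phi^q$-invariant probability measure. Average this measure along the
orbit of $E$. Let $\mu_*$ be a convex combination, with positive weights,
of the countably many measures obtained from all cylinders of all the
$\Lambda_l$.

For any non atomic invariant $\mu$ and any $0<t\le1$, the measure
$(1-t)\mu+t\mu_*$ satisfies the hypothesis of the first assertion, and
$h(\phi|K)=h(\phi)$.
\end{pf}

One would like to know that $\Theta_n(\mu)$ converges to $h(\phi)$ for
{\it every} non atomic invariant measure of full support. We have not
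been able to prove or disprove this. If $\mu$ is weakly mixing, a fixed
number of typical orbits leaves the gates empty from time to time. The
proof of Theorem~\ref{random} shows that, almost surely for large $n$,
this does not happen before a time exponential in $n$. Our argument does
not exclude that the braid traced after such a moment undoes the braid
traced before it.

\end{document}
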